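\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{Undecidability of Unification with Atomic Negation and of Subtyping for Constrained Types}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Undecidability of Unification and of Subtyping for Constrained Types}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Description logics}
\ccsdesc[300]{Theory of computation~Type structures}
\keywords{unification, description logics, subtyping, constrained types, prefix, undecidability}
\hideLIPIcs

\newcommand{\FL}{\mathcal{FL}}
\newcommand{\ALEN}{\mathcal{ALEN}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\less}{\trianglelefteq}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lE}{\mathsf{e}}
\newcommand{\ff}{\mathsf{0}}
\newcommand{\tr}{\mathsf{1}}

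\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We show that unification is undecidable in the description logic
$\FL_\neg$, whose constructors are conjunction, value restriction and
negation of concept names. One concept name and two role names are
enough, and no TBox is used. The result extends to $\mathcal{AL}$,
$\mathcal{ALN}$, $\mathcal{ALE}$ and $\ALEN$, and to $\FL_0$ modulo a
fixed TBox with one axiom.
By the same method, subsumption of polymorphic constrained types is
undecidable for types built from $\top$, $\to$ and a fixed hierarchy of
eight base types. This holds for finite, regular and arbitrary infinite
types. It also holds with both $\top$ and $\bot$ if the hierarchy
consists of unary constructors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Unification of concepts is decidable in the description logic
$\FL_0$~\cite{BN01}, in its extensions with regular role expressions or
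the bottom concept~\cite{BK01,BK02,Mor}, and in
$\mathcal{EL}$~\cite{BM10}. It is undecidable in Boolean logics with
nominals or a universal role~\cite{WZ08}; see the
surveys~\cite{BK06,BG11}. For logics with value restrictions, the main
tool is a translation into equations between languages in which
constants are concatenated on one side only~\cite{BN01,BO13}.
A similar one-sided structure underlies the satisfiability of subtype
constraints~\cite{KPS94,NPS05}.

We prove two undecidability results by letting the other end of a word
take part. First, unification is undecidable in $\FL_\neg$ and in its
extensions up to $\ALEN$. Second, it is undecidable whether one
polymorphic constrained type subsumes another, for non-structural
subtyping over a fixed finite hierarchy.

The first result settles unification for $\FL_\neg$ and
$\mathcal{ALN}$. Matching, where one side has no variables, has been
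known to be polynomial in these logics since 1999~\cite{BKBM99}, while
unification has, to our knowledge, remained open. The proof also
settles unification in $\FL_0$ modulo general TBoxes, where matching is
decidable~\cite{BFM18}. It does not apply to logics with disjunction,
such as $\mathcal{ALC}$.

The second result concerns a question of Trifonov and
Smith~\cite{TS96}, taken up in~\cite{Pot01,SANPT02}. For structural
subtyping of finite types, subsumption is decidable over every finite
hierarchy~\cite{KR03}. For non-structural subtyping, the known
undecidability result concerns the full first-order
theory~\cite{SANPT02}. We need only Horn sentences with the prefix
$\forall^*\exists^*$. Our hierarchy is not a lattice, and the proof
depends on this. We therefore do not settle the particular signature
$\{\bot,\top,\to\}$ of~\cite{TS96}, nor entailment without existential
quantifiers~\cite{HR98,NP03}.

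\paragraph*{Results in a nutshell.}
We combine prefixes with suffixes, as in Michaliszyn's undecidability proof for constraint
automata~\cite{Mic26}. There, prefix and suffix comparisons define a
step whose effect on lengths is uncontrolled, and yet the number of
steps from an anchor is an exact quantity. A step is never inverted.
Instead, the predecessor is found among the words generated forwards
from the anchor.

In both of our problems, constraints can add a letter at the left end
of a word, but at the right end they can only speak about prefixes,
with no control over their length. We generate words from the anchor
$\varepsilon$ and obtain a family of words of one height, on which
taking a prefix removes exactly one letter. Such a family encodes a
periodic tiling.

In $\FL_\neg$, a clash between $A$ and $\neg A$ says that \emph{some}
prefix of a word lies in a given language. The shortest words of a
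solution then form the required family. This is the familiar argument
that a lossy computation of bounded size eventually stops
losing~\cite{AJ96,Mayr03}. For types, the shape of a tree says that
\emph{all} prefixes of a word lie in a given set. Here we show that the
prefix conditions force all maximal paths from the anchor to have the
same length. No lemma of~\cite{Mic26} is used.

\section{Model and proof strategy}
\label{sec:model}

Concepts of $\FL_0$ are built from $\top$ and concept names by
conjunction $C\sqcap D$ and value restriction $\forall r.C$, where $r$
is a role name. The logic $\FL_\bot$ adds $\bot$, and $\FL_\neg$
further adds $\neg A$ for concept names $A$. The logic $\ALEN$ extends
$\FL_\neg$ with $\exists r.C$ and the number restrictions $(\geq n\ r)$
and $(\leq n\ r)$. The logics $\mathcal{AL}$, $\mathcal{ALE}$ and
$\mathcal{ALN}$ lie between $\FL_\neg$ and $\ALEN$.

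An interpretation is a directed graph whose edges carry role names and
whose nodes carry sets of concept names. Concepts are evaluated at
nodes in the usual way. We write $C\sqsubseteq D$ if, in every
interpretation, $D$ holds wherever $C$ does.
For a word $w=r_1\cdots r_n$, the concept $\forall w.C$ is
$\forall r_1.\cdots\forall r_n.C$. For a finite language $U$, the
concept $\forall U.C$ is the conjunction of all $\forall w.C$ with
$w\in U$.

A \emph{pattern} is a concept that may also contain variables, which
are never negated. A \emph{unification problem} is a finite set of
subsumptions between patterns. A \emph{unifier} replaces the variables
by concepts of the logic so that all these subsumptions hold. Using
equivalences instead gives the same problem, since $C\sqsubseteq D$
means $C\sqcap D\equiv C$.

\begin{theorem}
\label{thm:main}
Unification is undecidable in each of $\FL_\neg$, $\mathcal{AL}$,
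$\mathcal{ALE}$, $\mathcal{ALN}$ and $\ALEN$. This holds already for
$\FL_\neg$-patterns with one concept name and two role names.
\end{theorem}

We begin with a step relation on words that characterises periodic
tilings. We then describe it by constraints on finite languages, and
translate these constraints into subsumptions.

\section{Windows and the step relation}
\label{sec:step}

A \emph{tile set} is a finite nonempty set $\Theta$ with two binary
relations, of horizontal and of vertical compatibility.
A \emph{periodic tiling} is a map
$\mathbb Z_m\times\mathbb Z_n\to\Theta$, for some $m,n\geq1$, in which
all horizontal and all vertical neighbours are compatible. Whether a
tile set has a periodic tiling is undecidable, by a theorem of Gurevich
and Koryakov~\cite{GK72}.

We may assume that no tile is horizontally compatible with itself.
To achieve this, give each tile a bit, which must change between
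horizontal neighbours and agree between vertical ones. A periodic
tiling by the old tiles gives one of twice the width by the new tiles.

Let $\Gamma=\Theta\cup\{\#\}$, so that $|\Gamma|\geq3$. A letter $b$
\emph{covers} a letter $a$ if both are tiles and $b$ may be placed on
top of $a$, or if both are $\#$. A word is \emph{plain} if no two
adjacent letters are equal. A word $t_1\cdots t_m$ of tiles is a
\emph{cyclic row} if each $t_i$ is horizontally compatible with
$t_{i+1}$, with indices modulo $m$.

A \emph{window} is a plain word of length at least two that contains
exactly one $\#$ and, if it ends in $\#$, is a cyclic row followed
by $\#$. The set $\Win$ of windows is regular.
For $a,b\in\Gamma$ and $u,p\in\Gamma^*$, there is a \emph{step}
\[
ua\longrightarrow bp
\quad\text{if $b$ covers $a$ and $p$ is a prefix of $u$.}
\]
The step is \emph{exact} if $p=u$. A set of windows is \emph{recurrent}
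if it is nonempty and each of its words has a step into the set.

\begin{lemma}
\label{lem:windows}
If there is a recurrent set, then $\Theta$ has a periodic tiling.
Conversely, if $\Theta$ has a periodic tiling, then there is a nonempty
set of windows of equal length in which each word has an exact step
into the set.
\end{lemma}

\begin{proof}
Exact steps preserve length, and all other steps decrease it. Starting
from a shortest word of a recurrent set, we therefore obtain an
infinite sequence of windows, of some length $m+1$, joined by exact
steps.

Each step moves $\#$ one place to the right, or from the last place to
the first. Hence every $(m+1)$-th window is a cyclic row followed
by $\#$. Moreover, $m+1$ exact steps replace each letter by one that
covers it, in the same place. This gives an infinite sequence of cyclic
rows of width $m$, each fitting on top of the previous one. Two of them
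are equal, and the rows from the first of these up to the second form a
periodic tiling.

Conversely, take a periodic tiling of width $m$. For each row
$x_1\cdots x_m$, with the row $y_1\cdots y_m$ on top of it, take the
windows
\[
y_j\cdots y_m\,\#\,x_1\cdots x_{j-1}
\qquad(1\leq j\leq m+1).
\]
For $j\geq2$, an exact step leads to the window with index $j-1$. For
$j=1$, an exact step leads to $\#y_1\cdots y_m$, which is among the
windows taken for the next row.
\end{proof}

\section{Anchor and language constraints}
\label{sec:anchor}

Let $\Sigma=\{0,1\}$. A \emph{language system} has variables ranging
over \emph{finite} subsets of $\Sigma^*$, and finitely many constraints
of two kinds.
\begin{enumerate}
\item An \emph{inclusion} $E\subseteq E'$, where $E$ and $E'$ are finite
unions of terms $\{\alpha\}$ and $\alpha X$ with $\alpha\in\Sigma^*$.
\item A \emph{prefix constraint} $X\subseteq Y\Sigma^*$, saying that
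every word of $X$ has a prefix in $Y$.
\end{enumerate}

Inclusions can express $X\subseteq K$ for any regular language $K$.
Take a deterministic automaton for $K$ with initial state $q_0$ and
transition function $\delta$. Introduce a fresh variable $X_q$ for each
state, and require $X\subseteq X_{q_0}$ and
\[
X_q\subseteq 0X_{\delta(q,0)}\cup1X_{\delta(q,1)},
\]
adding $\{\varepsilon\}$ on the right if $q$ is final. By induction on
length, every word of $X_q$ is accepted from $q$. Conversely, if
$X\subseteq K$ is finite, let $X_q$ consist of those suffixes of words
of $X$ that are accepted from $q$.

\begin{lemma}
\label{lem:system}
From a tile set $\Theta$ one can compute a language system that has a
solution if and only if $\Theta$ has a periodic tiling.
\end{lemma}

\begin{proof}
Identify the letters of $\Gamma$ with distinct binary words of the same
length. The first group of constraints describes a search from the
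anchor $\varepsilon$:
\begin{equation}
\label{eq:search}
\{\varepsilon\}\subseteq Z,\qquad
Z\subseteq R\cup Z_0\cup Z_1,\qquad
0Z_0\cup1Z_1\subseteq Z.
\end{equation}
The second group describes steps. Its indices range over the pairs
$a,b$ such that $b$ covers $a$:
\begin{equation}
\label{eq:steps}
\begin{gathered}
R\subseteq\Win,\qquad
R\subseteq\bigcup_{a,b}R_{ab},\qquad
R_{ab}\subseteq\Gamma^*a,\\
R_{ab}\subseteq P_{ab}\Sigma^*,\qquad
P_{ab}\subseteq\Gamma^*\setminus\Gamma^*a,\qquad
bP_{ab}\subseteq R.
\end{gathered}
\end{equation}

Consider a solution. The set $Z$ is finite and nonempty. A longest word
of $Z$ lies in neither $Z_0$ nor $Z_1$, so it lies in $R$. Thus $R$ is
a nonempty set of windows. Each word of $R$ lies in some $R_{ab}$, has
the form $ua$, and has a prefix $p\in P_{ab}$. The word $p$ consists of
whole letters of $\Gamma$ and does not end in $a$, so it is a prefix
of $u$. Since $bp\in R$, the set $R$ is recurrent, and
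Lemma~\ref{lem:windows} gives a periodic tiling.

Conversely, let $R$ be the finite set supplied by the second part of
Lemma~\ref{lem:windows}. Put
\[
P_{ab}=\{u:ua\in R\text{ and }bu\in R\},\qquad R_{ab}=P_{ab}\,a.
\]
No word of $P_{ab}$ ends in $a$, because windows are plain.
So~\eqref{eq:steps} holds. For~\eqref{eq:search}, let $Z$ be the set of
all binary suffixes of one word of $R$, and let $Z_i=\{z:iz\in Z\}$.
\end{proof}

\section{Reduction from periodic tilings}
\label{sec:reduction}

We use a concept name $A$ and the role names $0$ and $1$. A finite
language $U$ will be represented by $\forall U.A$, as in~\cite{BN01}.
The effect of clashes on subsumption is described in~\cite{BKBM99}; we
prove the facts we need directly.

For a concept $H$, call a concept $\Omega$ an \emph{$H$-bound} if
\begin{equation}
\label{eq:bound}
H\sqcap\forall0.\Omega\sqcap\forall1.\Omega\ \sqsubseteq\ \Omega.
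\end{equation}
For example, $\forall\Sigma^{\leq M}.H$ is an $H$-bound for every $M$.
Induction from the leaves gives the following observation.
\begin{itemize}
\item[$(*)$] An $H$-bound holds at the root of every finite tree
interpretation in which $H$ holds at all nodes reachable from the root
through the roles $0$ and $1$, including the root itself.
\end{itemize}

\begin{lemma}
\label{lem:sort}
Let $C$ be an $\ALEN$-concept. If $\Omega\sqsubseteq C$ for some
$A$-bound $\Omega$, then $C\equiv\forall U.A$ for a finite
$U\subseteq\Sigma^*$.
\end{lemma}

\begin{proof}
Value restrictions distribute over conjunction. So $C$ is equivalent to
a conjunction of concepts $\forall w.P$, where $w$ is a word of role
names and $P$ is $\bot$, a literal, an existential restriction,
$(\geq n\ r)$ with $n\geq1$, or $(\leq n\ r)$. Fix one conjunct, and
take a path spelling $w$ with $A$ true at every node.

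Suppose that $P$ is not $A$. Then $P$ can be made false at the last
node while $A$ stays true everywhere. Indeed, $\bot$, $\neg A$,
existential restrictions and $(\geq n\ r)$ are false there already. A
literal over another name is falsified by choosing the value of that
name. The concept $(\leq n\ r)$ is falsified by adding $n+1$ successors
that satisfy $A$.

Suppose instead that $P=A$ and $w\notin\Sigma^*$. Make $A$ false at the
last node, which is not reachable through $0$ and $1$.

In both cases $\Omega$ holds at the root by $(*)$, and $\forall w.P$
fails there. This contradicts $\Omega\sqsubseteq C$. Hence $P=A$ and
$w\in\Sigma^*$.
\end{proof}

\begin{lemma}
\label{lem:tests}
Let $U,W\subseteq\Sigma^*$ be finite.
\begin{enumerate}
\item $\forall U.A\sqsubseteq\forall W.A$ if and only if $W\subseteq U$.
\item If $\forall U.A\sqcap\Omega'\sqsubseteq\forall W.A$ for some
$\neg A$-bound $\Omega'$, then $W\subseteq U\Sigma^*$.
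\item If $W\subseteq U\Sigma^*$ and $W\subseteq\Sigma^{\leq M}$, then
$\forall U.A\sqcap\forall\Sigma^{\leq M}.\neg A\sqsubseteq\forall W.A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~1, the inclusion clearly gives the subsumption. If
$w\in W\setminus U$, a counterexample is the path spelling $w$ with $A$
false exactly at its last node.

For~2, let $w\in W$ and take the path spelling $w$ with $A$ false
everywhere. At the root, $\Omega'$ holds by $(*)$ and $\forall W.A$
fails. So $\forall U.A$ fails, which means that $U$ contains a prefix
of $w$.

For~3, let $p\in U$ be a prefix of $w\in W$. From a node satisfying the
left-hand side, a path labelled $p$ would end in a node satisfying both
$A$ and $\neg A$. So there is no such path, and none labelled $w$
either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the language system of Lemma~\ref{lem:system}. For a union $E$ of
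terms, let $\widehat E$ be the conjunction of $\forall\alpha.A$ for
each term $\{\alpha\}$ and of $\forall\alpha.X$ for each term
$\alpha X$. With two fresh variables $\Omega$ and $\Omega'$, form the
unification problem
\[
\begin{aligned}
A\sqcap\forall0.\Omega\sqcap\forall1.\Omega&\sqsubseteq\Omega,\\
\neg A\sqcap\forall0.\Omega'\sqcap\forall1.\Omega'&\sqsubseteq\Omega',\\
\Omega&\sqsubseteq X
 &&\text{for each variable $X$ of the system},\\
\widehat{E'}&\sqsubseteq\widehat E
 &&\text{for each inclusion $E\subseteq E'$},\\
Y\sqcap\Omega'&\sqsubseteq X
 &&\text{for each prefix constraint $X\subseteq Y\Sigma^*$}.
\end{aligned}
\]

Suppose that it has a unifier in $\ALEN$. By Lemma~\ref{lem:sort}, the
value of each $X$ is equivalent to $\forall U_X.A$ for a finite
language $U_X$. The value of $\widehat E$ is then equivalent to
$\forall U.A$, where $U$ is the value of $E$ under $X\mapsto U_X$. By
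parts~1 and~2 of Lemma~\ref{lem:tests}, the languages $U_X$ solve the
system.

Conversely, let finite languages $U_X\subseteq\Sigma^{\leq M}$ solve
the system. By parts~1 and~3 of Lemma~\ref{lem:tests}, the substitution
\[
X\mapsto\forall U_X.A,\qquad
\Omega\mapsto\forall\Sigma^{\leq M}.A,\qquad
\Omega'\mapsto\forall\Sigma^{\leq M}.\neg A
\]
is a unifier in $\FL_\neg$.

Thus, in each of the five logics, the problem has a unifier exactly
when $\Theta$ has a periodic tiling.
\end{proof}

\section{Consequences}
\label{sec:consequences}

A \emph{TBox} is a finite set of subsumptions without variables. In
unification modulo a TBox, only the interpretations that satisfy it are
considered.

\begin{corollary}
\label{cor:tbox}
Unification in $\FL_0$ is undecidable modulo the TBox
$\{A\sqcap B\sqsubseteq\forall0.A\sqcap\forall1.A\}$.
Unification in $\FL_\bot$ is undecidable modulo the TBox
$\{A\sqcap B\sqsubseteq\bot\}$.
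\end{corollary}

\begin{proof}
Replace $\neg A$ by $B$ in the reduction. Both TBoxes hold in every
interpretation in which $A$ or $B$ is empty, and $(*)$ applies to such
interpretations. In Lemma~\ref{lem:sort}, the concept $P$ is now a
concept name or $\bot$, and we can keep $B$ empty. We can also keep $B$
empty in part~1 of Lemma~\ref{lem:tests}. In part~2, make $B$ true and
$A$ false everywhere.

For part~3, consider a path labelled $w$ from a node satisfying the
left-hand side. All its nodes satisfy $B$, and the node reached by $p$
satisfies $A$. Under the first TBox, $A$ propagates to the end of the
path. Under the second, the path cannot exist. The rest of the proof is
unchanged.
\end{proof}

\section{Undecidability of subtyping for constrained types}
\label{sec:types}

We now turn to types. Let $\BB$ be the partial order with four layers
of two incomparable elements,
\[
\{\lo,\lo'\}<\{\ff,\tr\}<\{\lc,\lc'\}<\{\lE,\lE'\},
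\]
where each element lies below all elements of the higher layers. A
\emph{type} is a tree built from $\top$, the base types in $\BB$, and
the binary constructor $\to$. Subtyping is the greatest relation $\leq$
such that $s\leq t$ implies one of the following:
\begin{itemize}
\item $t=\top$;
\item $s$ and $t$ are base types and $s\leq t$ in $\BB$;
\item $s=s_1\to s_2$ and $t=t_1\to t_2$, with $t_1\leq s_1$ and
$s_2\leq t_2$.
\end{itemize}
This is a partial order. Without base types, it is the order on partial
types studied in~\cite{KPS94}.

Variables may range over finite types, over regular types (those with
finitely many distinct subtrees), or over all types. We call these the
three \emph{domains}. A \emph{constraint} is a finite conjunction of
inequalities between finite terms. \emph{Existential entailment} asks,
for constraints $C$ and $C'$, whether every solution of $C$ extends to
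a solution of $C'$. We write this as $C\models\exists\bar y.C'$, where
$\bar y$ lists the variables of $C'$ that do not occur in $C$.

\begin{theorem}
\label{thm:types}
Existential entailment is undecidable in each of the three domains.
\end{theorem}

Subsumption of constrained types is treated in
Section~\ref{sec:further}. We first describe periodic tilings by
prefix-closed sets, and then represent such sets by types.

\subsection{Prefix-closed sets and a common height}

The following lemma has the role that uniqueness of path length has
in~\cite{Mic26}. It is related to the known fact that a finite maximal
code in which no word is an infix of another consists of all words of
one length.

\begin{lemma}
\label{lem:height}
Let $T\subseteq\Gamma^*$ be finite, nonempty and suffix-closed, and let
$I\subseteq T$. Assume that
\begin{enumerate}
\item for $w\in T$ and $a\in\Gamma$, we have $aw\in T$ if and only if
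$w\in I$ and $aw$ is plain;
\item for each $a\in\Gamma$, the set $I\cup(T\cap\Gamma^*a)$ is
prefix-closed.
\end{enumerate}
Then, for some $N$, the set $T$ consists of all plain words of length
at most $N$, and $I$ consists of those of length less than $N$.
\end{lemma}

\begin{proof}
All words of $T$ are plain by~1 and suffix closure. Let $N$ be their
maximal length. By~1, no word of length $N$ lies in $I$. This settles
the case $N=0$.

Let $ua\in T$ have length $N\geq1$. By~2, the word $u$ lies in $I$ or
ends in $a$. The latter is impossible, since $ua$ is plain. Hence, by~1,
every plain word $bu$ lies in $T$.

Now fix $w\in T$ of length $N$, and let $v$ be any plain word of
length $N$. Since $|\Gamma|\geq3$, the word $vcw$ is plain for some
letter $c$. Applying the previous paragraph from right to left, we find
that all its infixes of length $N$ lie in $T$. In particular, $v\in T$.
Every shorter plain word is a proper suffix of such a word $v$, so it
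lies in $T$ and, by~1, in $I$.
\end{proof}

A \emph{local system} has finitely many set variables. One of them is
called $T$, and some are declared to be \emph{prefix variables}. It
also has a Boolean combination $\varphi(w)$ of atoms $w\in S$,
$aw\in S$ and $w\in K$, where $S$ is a variable, $a\in\Gamma$, and $K$
is a regular language. A \emph{model} assigns a finite nonempty
suffix-closed set to $T$ and subsets of $T$ to the other variables, so
that the prefix variables are prefix-closed and $\varphi(w)$ holds for
all $w\in T$.

\begin{lemma}
\label{lem:local}
From a tile set $\Theta$ one can compute a local system that has a
model if and only if $\Theta$ has a periodic tiling.
\end{lemma}

\begin{proof}
Use variables $T,I,R,Z$ and prefix variables $E_a,P_a$ for
$a\in\Gamma$. Let $\varphi(w)$ be the conjunction, over all
$a\in\Gamma$, of
\[
\begin{aligned}
aw\in T&\iff w\in I\land aw\text{ is plain},\\
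w\in E_a&\iff w\in I\lor w\in\Gamma^*a,\\
w=\varepsilon&\implies w\in Z,\\
w\in Z&\implies w\in R\lor\textstyle\bigvee_{c}cw\in Z,\\
w\in R&\implies w\in\Win\land w\notin I,\\
w\in R\land w\in\Gamma^*a&\implies w\in P_a,\\
w\in P_a\land\textstyle\bigvee_{c}(cw\in T\land cw\notin I)
 &\implies\textstyle\bigvee_{b\text{ covers }a}bw\in R.
\end{aligned}
\]

In a model, the first two lines let us apply Lemma~\ref{lem:height},
which gives a number $N$. A longest word of $Z$ lies in $R$, so $R$ is
a nonempty set of windows of length $N$. If $ua\in R$, then $ua\in P_a$
and hence $u\in P_a$. Since $|u|=N-1$, the last line gives $bu\in R$
for some $b$ covering $a$. So $R$ is recurrent, and $\Theta$ has a
periodic tiling.

Conversely, take $R$ from the second part of Lemma~\ref{lem:windows},
with windows of length $N$. Define $T$ and $I$ as in the conclusion of
Lemma~\ref{lem:height}, and put $E_a=I\cup(T\cap\Gamma^*a)$. Let $P_a$
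consist of the prefixes of words in $R\cap\Gamma^*a$, and let $Z$
consist of the suffixes of one word of $R$. The premise of the last
line forces $|w|=N-1$ and hence $wa\in R$, so its conclusion holds. The
other conditions are immediate.
\end{proof}

\subsection{Types as labelled trees}

Identify $\Gamma$ with $\{1,\ldots,k\}$. Write $s\less t$ for
$t\leq s$. For $l\in\BB$, define
\[
[l;t_1,\ldots,t_k]\ =\
l\to(t_1\to\top)\to\cdots\to(t_k\to\top)\to\top,
\]
where $\to$ associates to the right. This operation is monotone for
$\less$ in each $t_a$. We regard it as a node with label $l$ and $k$
children, and we regard $\top$ as the empty tree.

Positions in a type are words over $\{\mathtt l,\mathtt r\}$. The child
$t_a$ is at position $\pi(a)=\mathtt r^a\mathtt{ll}$. Extend $\pi$ to
$\Gamma^*$ by concatenation. For any type $t$, let $\dom(t)$ be the set
of words $w$ such that $t$ has an arrow at position $\pi(w)$. This set
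is prefix-closed. For $w\in\dom(t)$, let $\lambda_t(w)$ be the argument
of that arrow.

A map $\lambda\colon D\to\BB$ with $D$ prefix-closed has a
\emph{canonical type} $\langle\lambda\rangle$. It is $\top$ if $D$ is
empty. Otherwise it is
$[\lambda(\varepsilon);\langle\lambda_1\rangle,\ldots,
\langle\lambda_k\rangle]$, where $\lambda_a(w)=\lambda(aw)$.
Its domain is $D$ and its labels are given by $\lambda$. It is finite
if $D$ is finite, and regular if all sets $\lambda^{-1}(l)$ are regular.
Conversely, a regular type has a regular domain, and each label occurs
on a regular set of words.

A type $t$ is \emph{$l$-bounded} if
$t\less h\less[l;h,\ldots,h]$ for some type $h$. This is a constraint
with one fresh variable. A type is \emph{bounded} if it is $l$-bounded
for some $l\in\BB$.

\begin{lemma}
\label{lem:trees}
The following statements hold.
\begin{enumerate}
\item If $s\less t$ and $t$ is $l$-bounded, then
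$\dom(s)\subseteq\dom(t)$, and
$\lambda_s(w)\leq\lambda_t(w)\leq l$ for all $w\in\dom(s)$.
In particular, these labels lie in $\BB$.
\item Let $s$ be bounded or canonical. If
$\dom(s)\subseteq\dom(\lambda)$ and $\lambda_s(w)\leq\lambda(w)$ for all
$w\in\dom(s)$, then $s\less\langle\lambda\rangle$.
\item If $h\less[l;h,\ldots,h]$, then $\dom(h)$ is suffix-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Only arrows lie below an arrow, and only base types lie below a base
type. Only arrows and $\top$ lie above an arrow.

For~1, we have $[l;h,\ldots,h]\leq h\leq t\leq s$. We use induction on
the length of $w\in\dom(s)$. If $w=\varepsilon$, then $s$ is an arrow,
hence so is $t$, and comparing arguments gives the claim. If $w=av$,
then $s$ has arrows at the positions $\mathtt r^j$ for $j\leq a$, hence
so does $t$. Their subtrees $s'$ and $t'$ at $\mathtt r^a\mathtt l$
satisfy $s'\leq t'\leq(h\to\top)$. Both are therefore arrows, and their
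arguments $s_a,t_a$ satisfy $h\leq t_a\leq s_a$. The induction
hypothesis applies to $s_a$, $t_a$ and $v$.

For~2, we prove $\langle\lambda\rangle\leq s$ by coinduction. Suppose
that $[l;h,\ldots,h]\leq h\leq s$ and $s\neq\top$. Comparing $s$ with
$[l;h,\ldots,h]$ shows that, for some $j\leq k$,
\[
s=\lambda_s(\varepsilon)\to(s_1\to r_1)\to\cdots\to(s_j\to r_j)\to\top,
\]
where $h\leq s_a$ for each $a\leq j$. A canonical type $s\neq\top$ has
this form too, with each $s_a$ canonical. We have
$\lambda_s(\varepsilon)\leq\lambda(\varepsilon)$ and $r_a\leq\top$. It
remains to show $\langle\lambda_a\rangle\leq s_a$, and the pair
$s_a,\lambda_a$ again satisfies the assumptions.

For~3, the type $t=[l;h,\ldots,h]$ is $l$-bounded, since monotonicity
gives $t\less[l;t,\ldots,t]$. By~1,
$\dom(h)\subseteq\dom(t)=\{\varepsilon\}\cup\Gamma\dom(h)$.
\end{proof}

\subsection{Boolean constraints on sets}

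Subtype constraints over a non-lattice can express Boolean
conditions~\cite{PT96}, and can impose them at all positions of a
tree~\cite{NPS05}. We need such conditions to apply exactly on a
prefix-closed set given by the shape of a type. The gadget below is the
standard construction of relations from polymorphisms~\cite{Gei68}.
Let $Q=\{\ff,\tr,\lc,\lc'\}\subseteq\BB$.

\begin{lemma}
\label{lem:crown}
Let $F\colon Q^n\to Q$ be monotone, with $F(r,\ldots,r)\leq r$ for all
$r\in Q$. Then the restriction of $F$ to $\{\ff,\tr\}^n$ is a
projection.
\end{lemma}

\begin{proof}
The constant tuples of $\ff$ and $\tr$ are mapped to $\ff$ and $\tr$,
which are minimal in $Q$. Every value on $\{\ff,\tr\}^n$ lies below
both $\lc$ and $\lc'$, so it is $\ff$ or $\tr$.

Suppose that the restriction depends on coordinate $i$. Take
$\tau,\tau'\in\{\ff,\tr\}^n$ that differ only at $i$ and have different
values. Let $\upsilon\in\{\lc,\lc'\}^n$, and obtain $\tau''$ from $\tau$
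by putting $\upsilon_i$ at coordinate $i$. Then $F(\tau'')$ lies above
$\ff$ and $\tr$, and below
$F(\upsilon_i,\ldots,\upsilon_i)\leq\upsilon_i$. So
$F(\tau'')=\upsilon_i$. Since $\tau''\leq\upsilon$, we get
$F(\upsilon)=\upsilon_i$.

This identity can hold for all $\upsilon\in\{\lc,\lc'\}^n$ for only
one $i$. The restriction thus depends on a single coordinate, and its
values on the constant tuples make it a projection.
\end{proof}

A \emph{guard} $G$ is represented by two type variables $g,g'$. It is
\emph{declared} by requiring $g$ to be $\lo$-bounded and $g'$ to be
$\lo'$-bounded. All labels of $g$ and $g'$ are then $\lo$ and $\lo'$,
respectively. The value of $G$ is the prefix-closed set
$\dom(g)\cap\dom(g')$.

A set variable $S$ is represented by a type variable $x_S$, required to
be $\lc$-bounded and $\lc'$-bounded. Its labels then lie in
$\{\lo,\lo',\ff,\tr\}$. The value of $S$ is the set of words with
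label $\tr$.

A \emph{specification} $\Psi$ is a finite conjunction of root
conditions, $\varepsilon\in S$ or $\varepsilon\notin S$, and of
\emph{clauses} $\forall w\in G.\,\psi(w)$. Here $\psi$ is a
propositionally satisfiable Boolean combination of atoms
$\alpha_jw\in S_j$, with $\alpha_j\in\Gamma\cup\{\varepsilon\}$.

The constraint $C_\Psi$ contains the requirements on the variables
$x_S$ and the following translations. The root conditions become
$[\tr;\top,\ldots,\top]\less x_S$ and
$[\ff;\top,\ldots,\top]\less x_S$. For a clause, list the satisfying
assignments $\rho_1,\ldots,\rho_n$ of $\psi$. Let
$\tau^j\in\{\ff,\tr\}^n$ list the values they give to the $j$-th atom.
Introduce a fresh variable $z_\tau$ for each $\tau\in Q^n$, and require
that
\begin{enumerate}
\item $g\less z_\tau$ and $g'\less z_\tau$, and $z_\tau$ is
$\lE$-bounded and $\lE'$-bounded;
\item $z_\tau\less z_{\tau'}$ whenever $\tau\leq\tau'$ coordinatewise;
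\item $z_{(r,\ldots,r)}$ is $r$-bounded for each $r\in Q$;
\item $\alpha_j\cdot z_{\tau^j}\less x_{S_j}$ for each $j$.
\end{enumerate}
In the last line, $\varepsilon\cdot z$ is $z$, and $a\cdot z$ is
$[\lo;\top,\ldots,z,\ldots,\top]$ with $z$ as the $a$-th child.

\begin{lemma}
\label{lem:translation}
Fix types for the guards of $\Psi$ that satisfy their declarations.
\begin{enumerate}
\item In every solution of $C_\Psi$ with these types, the values of the
set variables satisfy $\Psi$.
\item Let sets satisfying $\Psi$ be given, regular if the domain is
that of regular types. Put $\Delta=\Gamma^*$, or, for finite types,
$\Delta=\Gamma^{\leq M}$ with any sufficiently large $M$. Then $C_\Psi$
has a solution with the fixed guard types in which each $x_S$ is the
canonical type of the characteristic function of $S$ on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim we use part~1 of Lemma~\ref{lem:trees} throughout.
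A label of $x_S$ that lies above $\ff$ or $\tr$ must equal it, which
handles the root conditions. Consider a clause and a word $w\in G$. By
requirement~1, the word $w$ lies in each $\dom(z_\tau)$, with a label
above $\lo,\lo'$ and below $\lE,\lE'$. So
$F(\tau)=\lambda_{z_\tau}(w)$ defines a map $Q^n\to Q$. By
requirements~2 and~3 and Lemma~\ref{lem:crown}, its restriction to
$\{\ff,\tr\}^n$ is the projection onto some coordinate $i$.
Requirement~4 now gives $x_{S_j}$ the label $\tau^j_i$ at $\alpha_jw$.
The atoms thus have the values assigned by $\rho_i$, and $\psi(w)$
holds.

For the second claim, take $M$ greater than the length of every word in
the domain of a guard type. Fix a clause. For $w\in G$, let
$\rho_{i(w)}$ be the assignment that the given sets induce at $w$. Let
$z_\tau$ be the canonical type with domain $\dom(g)\cup\dom(g')$ and
with label
\[
\tau_{i(w)}\ \text{ on }G,\qquad
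\lo\ \text{ on }\dom(g)\setminus G,\qquad
\lo'\ \text{ on }\dom(g')\setminus G.
\]
To witness $l$-boundedness, use the canonical type with constant label
$l$ on $\Delta$. Every inequality of $C_\Psi$ now has a canonical type
on the right of $\less$, and a bounded or canonical type on the left.
Domains are included and labels increase from left to right, so part~2
of Lemma~\ref{lem:trees} applies. The new types are finite or regular
when required.
\end{proof}

\subsection{Reduction to existential entailment}

Take the local system of Lemma~\ref{lem:local}, with formula $\varphi$
and prefix variables $S_1,\ldots,S_m$. The constraint $C$ will propose
a model. The constraint $C'$ will search for a defect in the proposal,
starting from the anchor $\varepsilon$.

Use guards $G_0,\ldots,G_m$. Besides their declarations, require
\begin{equation}
\label{eq:guard}
g_0\less[\lo;g_0,\ldots,g_0],\qquad
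g_0'\less[\lo';g_0',\ldots,g_0'].
\end{equation}
By Lemma~\ref{lem:trees}, the set $G_0$ is then closed under both
prefixes and suffixes.

Fix a deterministic automaton that reads words from right to left and
whose state determines membership in each regular language
of $\varphi$. Let $\delta$ be its transition function, and add a set
variable $D_q$ for each state. Obtain $\varphi'$ from $\varphi$ by
replacing each atom $w\in K$ with the corresponding disjunction of
atoms $w\in D_q$.

The specification $\Psi$ says that $\varepsilon\in T$, and that
$\varepsilon\in D_q$ exactly for the initial state. It has the
following clauses, for all letters $a$, states $q$, variables $S$ of
the local system, $\alpha\in\Gamma\cup\{\varepsilon\}$ and
$1\leq i\leq m$:
\begin{align}
\forall w\in G_0.\ \ &aw\in D_q\iff
 \textstyle\bigvee_{\delta(q',a)=q}w\in D_{q'},\label{eq:dfa}\\
\forall w\in G_0.\ \ &(aw\in T\implies w\in T)\land
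 (\alpha w\in S\implies\alpha w\in T),\label{eq:inside}\\
\forall w\in G_0.\ \ &w\in T\implies\varphi'(w),\label{eq:phi}\\
\forall w\in G_i.\ \ &w\in S_i.\label{eq:prefix}
\end{align}
Let $C$ consist of $C_\Psi$, the declarations of the guards,
and~\eqref{eq:guard}.

The specification $\Psi'$ uses the same guards and new set variables
$T'$, $S_i'$, $Y_i$ and $V$. It says that $\varepsilon\in V$ and
\begin{align}
\forall w\in G_i.\ \ &w\in Y_i\qquad(1\leq i\leq m),\label{eq:copy}\\
\forall w\in G_0.\ \ &w\in V\implies
 \bigvee_{a}(aw\in V\land aw\in T')\ \lor\
 \bigvee_{i}(w\in S_i'\land w\notin Y_i).\label{eq:defect}
\end{align}
Let $C'$ consist of $C_{\Psi'}$ and the inequalities $x_T\less x_{T'}$
and $x_{S_i}\less x_{S_i'}$. The variables it shares with $C$ are those
of the guards, $x_T$, and the $x_{S_i}$.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We show that $C\models\exists\bar y.C'$ if and only if the local system
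has no model. The theorem then follows from Lemma~\ref{lem:local}.

Suppose that it has a model. Let $G_0=\Gamma^{\leq N}$ contain $T$, and
let $G_i=S_i$ for $i\geq1$. Represent each guard by the canonical types
with constant labels $\lo$ and $\lo'$ on its value. Let $D_q$ be the set
of words that lead to state $q$. Then $\Psi$ holds, and
Lemma~\ref{lem:translation} gives a solution of $C$ in which $x_T$ and
all $x_{S_i}$ have labels $\ff$ or $\tr$ throughout
$\Gamma^{\leq N+1}$.

Assume that this solution extends to $C'$. By Lemma~\ref{lem:trees},
the sets $T'$ and $S_i'$ agree with $T$ and $S_i$ on
$\Gamma^{\leq N+1}$. By Lemma~\ref{lem:translation}, the specification
$\Psi'$ holds. Let $w$ be a longest word of $V\cap T$, which is finite
and contains $\varepsilon$. The first alternative of~\eqref{eq:defect}
would give a longer such word. The second would give a word of
$S_i=G_i$ outside $Y_i$, contrary to~\eqref{eq:copy}. So the entailment
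fails.

Now suppose that the local system has no model, and take any solution
of $C$. Its values satisfy $\Psi$. Let $T_0$ be the set of words all of
whose suffixes lie in $T$, including the word itself. This set is
suffix-closed and contains $\varepsilon$. We claim that one of the
following holds:
\begin{enumerate}
\item some $u\in T_0$ is not in $G_0$;
\item for some $i\geq1$, some $u\in T_0\cap S_i$ is not in $G_i$;
\item $T_0$ is infinite.
\end{enumerate}

Assume otherwise, and intersect every variable of the local system
with $T_0$. Let $w\in T_0$. All suffixes of $w$ lie in $G_0$, so
by~\eqref{eq:dfa} the sets $D_q$ give the correct state at $w$.
By~\eqref{eq:inside}, if $aw$ lies in some variable, then it lies
in $T$ and hence in $T_0$. The intersection therefore changes no atom
at $w$, and $\varphi(w)$ holds by~\eqref{eq:phi}.

Next, let $v$ be a prefix of a word $u\in S_i\cap T_0$. Since
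$u\in G_i\cap G_0$, also $v\in G_i\cap G_0$. Then $v\in S_i$
by~\eqref{eq:prefix}, and $v\in T$ by~\eqref{eq:inside}. All suffixes
of $v$ lie in $G_0$, so~\eqref{eq:inside} also gives $v\in T_0$. Thus
$S_i\cap T_0$ is prefix-closed. We have obtained a model, which is a
contradiction. This proves the claim.

Put $T'=T$, $S_i'=S_i$ and $Y_i=G_i$. In cases~1 and~2, let $V$ be the
set of suffixes of $u$. Each proper suffix satisfies the first
alternative of~\eqref{eq:defect}. The word $u$ itself lies outside
$G_0$ or satisfies the second alternative. In case~3, let $V$ consist
of the words that are suffixes of infinitely many words of $T_0$. Then
$\varepsilon\in V\subseteq T$, and every $w\in V$ has an extension
$aw\in V$. If $T$ is regular, then so are $T_0$ and $V$, since
membership of $w$ in $V$ depends only on the quotient $T_0w^{-1}$.

In all cases $\Psi'$ holds. Apply Lemma~\ref{lem:translation}, with
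$\Delta$ containing the domains of $x_T$ and the $x_{S_i}$. This gives
a solution of $C_{\Psi'}$ with the given guard types. The labels $\lo$,
$\lo'$ and $\ff$ all lie below $\ff$, so part~2 of
Lemma~\ref{lem:trees} gives $x_T\less x_{T'}$ and
$x_{S_i}\less x_{S_i'}$. The solution of $C$ therefore extends to $C'$.
\end{proof}

\subsection{Further consequences}
\label{sec:further}

The absence of $\bot$ is not essential if the hierarchy consists of
constructors.

\begin{corollary}
\label{cor:generic}
Theorem~\ref{thm:types} also holds for types built from $\bot$, $\top$,
$\to$, a covariant product $\times$, and unary constructors $l\in\BB$,
where $\bot$ is least and $l(s)\leq l'(t)$ holds exactly when $l\leq l'$
and $s\leq t$.
\end{corollary}

\begin{proof}
Let $\less$ be $\leq$, use $\bot$ as the empty tree, and put
\[
[l;t_1,\ldots,t_k]=l(t_1\times(\cdots\times(t_k\times\bot))).
\]
Define the domain and labels of a bounded or canonical type by
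following this shape. A type $s\leq h\leq[l;h,\ldots,h]$ is either
$\bot$ or
\[
l'(s_1\times(\cdots\times(s_j\times\bot))),
\qquad l'\leq l,\quad j\leq k,\quad s_a\leq h.
\]
Two such types satisfy $s\leq t$ exactly when $s=\bot$, or when $t$ has
a label above that of $s$, has at least as many children, and has each
child above the corresponding child of $s$. This gives part~1 of
Lemma~\ref{lem:trees} by induction and part~2 by coinduction. Part~3
follows as before. The rest of the proof uses types only through that
lemma and the canonical types.
\end{proof}

A closed \emph{constrained type} $\forall\bar x.\,\tau\backslash C$
denotes the set of all supertypes of the instances of the term $\tau$
under solutions of $C$. One constrained type \emph{subsumes} another if
its set contains that of the other~\cite{TS96}.

\begin{corollary}
\label{cor:subsumption}
Subsumption and equivalence of closed constrained types are undecidable
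for the signatures of Theorem~\ref{thm:types} and
Corollary~\ref{cor:generic}, in each of the three domains.
\end{corollary}

\begin{proof}
Let $x_1,\ldots,x_n$ be the variables shared by $C$ and $C'$, and put
\[
\tau=(x_1\to x_1)\to\cdots\to(x_n\to x_n)\to\top.
\]
Two instances of $\tau$ are comparable only if they agree on every
$x_i$. Write $\sigma_D$ for the closed constrained type with body
$\tau$ and constraint $D$. Then $C\models\exists\bar y.C'$ holds if and
only if $\sigma_{C'}$ subsumes $\sigma_C$. It also holds if and only if
$\sigma_C$ and $\sigma_{C\land C'}$ denote the same set.
\end{proof}

\appendix
\section{Statement on the use of generative AI}
The results and the text were produced by an AI model. The proofs have
not been checked by a human referee or a proof assistant.
\end{document}
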